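\documentclass[aps,prl,twocolumn,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cC}{{\cal C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\Large\bf Which topological singularities can be removed by Feynman rules?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurau has argued that the folding of edges in group field theory is beyond the reach of Feynman rules. We determine which singularities of codimension two and three such rules can remove, for a simplicial interaction with arbitrary internal indices, in every dimension $d\ge3$.
\begin{itemize}
\item Any prescribed types of wrapping singularity can be removed exactly by a finite index.
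\item Among the surfaces linking the cells of codimension three, a real theory can remove all the non-orientable ones, all those of odd Euler characteristic, or finitely many of odd Euler characteristic. There is no other possibility.
\item No nontrivial theory, real or complex, generates only manifolds.
\end{itemize}
One singular graph with eight simplices occurs in every nontrivial real theory, and we give a sharp lower bound on its amplitude.
\end{abstract}

\maketitle

A group field theory (GFT) \cite{Boulatov} sums over gluings of simplices, with weights fixed by its Feynman rules. These gluings need not be manifolds. In three dimensions two things can go wrong: an edge can be glued to itself with its ends exchanged, and the link of a vertex can be a surface other than the sphere.

The first defect is the wrapping singularity of \cite{Lost}. Smerlak \cite{Comment} observed that the gluing becomes a pseudo manifold after subdivision. Gurau \cite{Reply} answered that this step uses information on the foldings, and that no way of putting such information in the action had been given. The exchange leaves open a precise question. Given a list of allowed singularities, is there an action whose nonvanishing graphs are {\bf exactly} those obeying the list?

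The earlier results are constructions of particular models. De Pietri and Petronio \cite{DPP} give combinatorial manifold criteria, and use a complex field to keep only oriented gluings. The colored models \cite{Lost} avoid wrapping by discarding every gluing which cannot be colored. Their singular vertices are suppressed at large cutoff \cite{CO}. Baratin, Freidel and Gurau \cite{BFG} suppress them further by placing a lattice topological field theory on each link, and the triangle--hinge models \cite{FSU} reach manifolds in a limit. We know of no earlier classification of what can be removed before a limit is taken, nor of a proof that some singularities cannot.

Our weights for links use the idea of \cite{BFG} and the surface invariants of \cite{FHK,KM}. Our obstructions for real theories start from reflection positivity, which is used in \cite{Szegedy,RSS} to characterize the partition functions of vertex models.

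\medskip
{\it What are the singularities of a graph?} We identify a $d$-simplex $\sigma$ with its set of $d+1$ vertices, so that its facets are the sets $\sigma\setminus c$, $c\in\sigma$. A graph $\cG$ is a finite set of simplices whose facets are paired by lines. Each line carries a bijection between the vertices of its two facets. A tadpole is a line from a simplex to itself.

The cell $\sigma\setminus\{a,c\}$ lies in two facets of $\sigma$. Following it through the lines we obtain a closed {\it strand}. The gluing maps along the strand compose to a permutation of the $d-1$ vertices of the cell, its {\it monodromy}, defined up to conjugation. A wrapping singularity is a nontrivial monodromy. For $d=3$ it is a folded edge.

Next, regard each triple $t\subset\sigma$ as a triangle, and glue its side $t\setminus c$ as the facet $\sigma\setminus c$ is glued. The components of the result are closed surfaces, the {\it links} of the cells $\sigma\setminus t$. For $d=3$ they are the links of the vertices. In the quotient topology, a generic point of such a cell has a neighborhood $\mathbb R^{d-3}\times{\rm cone}(\tilde\Sigma)$, where $\tilde\Sigma$ is a connected branched cover of the link $\Sigma$. If $\chi(\Sigma)\le0$, then $\chi(\tilde\Sigma)\le0$, hence $H_1(\tilde\Sigma)\neq0$ and the gluing is not a manifold.

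Let $\cS$ be a set of topological types of closed connected surfaces, containing the sphere. Let $\cW$ be a union of conjugacy classes of $S_{d-1}$, containing the identity. We denote by $\cC(\cS,\cW)$ the class of connected graphs with all links in $\cS$ and all monodromies in $\cW$.

\medskip
{\it What is a Feynman rule?} Let $\cH$ be a separable real Hilbert space with an orthogonal representation of $S_d$. Equivalently, every set $B$ of $d$ vertices has a copy $\cH[B]$ of $\cH$, and bijections act by isometries. A {\it real rule} is a tensor of finite norm
\begin{equation}
V\in\bigotimes_{c\in\sigma}\cH[\sigma\setminus c]\,,
\end{equation}
invariant under the permutations of $\sigma$. The amplitude $A(\cG)$ is obtained by placing $V$ on every simplex and contracting the two legs of each line through its gluing map. In a {\it complex rule}, $V$ lies in the complexification and the contractions are bilinear.

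Up to symmetry factors and powers of $\lambda$, these are the amplitudes of the bosonic action
\begin{equation}
S(\phi)=\tfrac12\|\phi\|^2-\lambda\langle V,\phi^{\otimes(d+1)}\rangle
\end{equation}
for an $S_d$ invariant field $\phi\in\cH$, whose propagator is the average of the $d!$ gluing maps. A GFT on a compact group $G$ with a heat kernel cutoff is a real rule: take $\cH=L^2(G^d)$ and absorb the square root of the covariance in each leg of $V$. Colors, orientations and further species of fields amount to extra labels in $\cH$. In particular, complex fields with a real action give a real rule.

Tadpoles may diverge if $\dim\cH=\infty$. We therefore say that a rule {\it selects} a class if a connected graph without tadpoles has nonzero amplitude precisely when it is in the class.

\begin{theorem}\label{th:class}
Let $d\ge3$. For every $\cW$, the class $\cC(\cS,\cW)$ is selected by a real rule if and only if $\cS$ consists of
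\begin{itemize}
\item[(i)] all orientable surfaces, or
\item[(ii)] all surfaces of even Euler characteristic, or
\item[(iii)] all surfaces, apart from a finite (possibly empty) set of surfaces of odd Euler characteristic.
\end{itemize}
In each case the rule can be chosen finite dimensional, and to select the class among graphs with tadpoles as well.
\end{theorem}

We will use three elementary facts. First, the tensor product of two rules multiplies the amplitudes, and their direct sum adds the amplitudes of connected graphs. The rules of Theorem~\ref{th:class} can thus be attached to any given GFT as a finite internal index.

Second, call {\it piece} a graph $F$ in which some facets are left unpaired. Without tadpoles, it defines a tensor $\psi(F)$ with one leg per unpaired facet. Add the simplices one at a time and apply the Cauchy--Schwarz inequality. This shows that all sums converge absolutely and that $\psi(F)$ has finite norm. The contractions can therefore be done in any order.

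Third, let $DF$ be the {\it double} of $F$: two copies of $F$, with corresponding unpaired facets glued by the identity. For a real rule,
\begin{equation}\label{eq:double}
A(DF)=\|\psi(F)\|^2\,.
\end{equation}
Suppose that $F$ is obtained from a graph of nonzero amplitude by cutting lines or deleting simplices. Then $\psi(F)\ne0$, and so $A(DF)>0$.

\medskip
{\it Can the foldings be put in the action?} Yes, with an essentially arbitrary weight.

\begin{lemma}\label{lem:strand}
For every finite dimensional orthogonal representation $R$ of $S_{d-1}$ there is a finite dimensional real rule with
\begin{equation}
A(\cG)=\prod_{\rm strands}\tr_R({\rm monodromy})\,.
\end{equation}
For every $\cW$ one can choose $R$ so that $\tr_R$ is positive on $\cW$ and zero elsewhere.
\end{lemma}

\noindent{\bf Proof:} Set $\cH[B]=\bigotimes_{a\in B}R[B\setminus a]$. For each pair $\{a,c\}\subset\sigma$, the space $R[\sigma\setminus\{a,c\}]$ occurs once in the facet $\sigma\setminus a$ and once in the facet $\sigma\setminus c$. Let $V$ be the product over all pairs of the identity tensors joining these two copies. The contraction along a strand is then the trace of its monodromy.

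Put $m=(d-1)!$. Let $\theta$ be the class function equal to $m^2$ at the identity, to $m$ on the rest of $\cW$, and to zero elsewhere. The multiplicity in $\theta$ of an irreducible character $\xi$ is
\begin{equation}
m\,\xi(1)+\sum_{\pi\in\cW\setminus\{1\}}\xi(\pi)\,.
\end{equation}
This is a nonnegative integer, because $\xi$ is integer valued and $|\xi(\pi)|\le\xi(1)$. All representations of a symmetric group are real, so $\theta$ is the character of an orthogonal representation. \qed

For $d=3$, an index with two values, exchanged when the edge is reversed, cancels the graphs with a folded edge and no others. One can also take $R=\mathbb R^N\otimes\mathbb R^N$, with one factor for each end of the edge. An ordinary edge then has weight $N^2$ and a folded edge has weight $N$. Both equal $N^{\chi}$, where $\chi$ is the Euler characteristic of the link of the midpoint in the space of \cite{Comment,DPP}: a sphere in the first case, a projective plane in the second. The singular points produced by the disputed subdivision are thus counted by a Feynman rule.

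\medskip
{\it Can the links be restricted?} Consider a real rule in dimension two, with space $\cK$, interaction $v$ and amplitude $w$. In dimension $d$ set
\begin{equation}
\cH[B]=\bigotimes_{\{a,b\}\subset B}\cK[\{a,b\}]\,,\qquad
V=\bigotimes_{t\subset\sigma,\ |t|=3}v_t\,,
\end{equation}
where the leg $t\setminus c$ of $v_t$ is placed in the facet $\sigma\setminus c$. By the definition of the links,
\begin{equation}\label{eq:lift}
A(\cG)=\prod_{{\rm links}\ \Sigma}w(\Sigma)\,.
\end{equation}
We need the following known weights \cite{FHK,KM}, and we recall their derivation.

\begin{lemma}\label{lem:surf}
Each of the functions $1$, $2^{\chi}$, $(-2)^{\chi}$ and $2\cdot{\bf 1}_{\rm orientable}$ is the amplitude, on connected surfaces, of a finite dimensional real rule in dimension two.
\end{lemma}

\noindent{\bf Proof:} The cubic model of real $N\times N$ matrices, transposed when the edge is reversed, gives a factor $N$ per vertex. With a factor $N^{-1/2}$ per triangle its amplitude is $N^\chi$. Take $N=1,2$.

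Now let $\cK$ be the complex numbers or the quaternions, of real dimension $\kappa=2$ or $4$, with reversal acting by conjugation. Give a polygon with sides $q_1,\dots,q_n$ the weight $\kappa^{1-n/2}\re(q_1\cdots q_n)$, which does not depend on the starting point or direction. For $n=3$ this defines the rule. Summing $e$ over the standard orthonormal basis,
\begin{equation}
\sum_e\re(xe)\re(\bar ey)=\re(xy)\,,\qquad\sum_e e\bar e=\kappa\,.
\end{equation}
The amplitude is therefore unchanged when two polygons are merged along a side, and when adjacent sides $aa^{-1}$ are cancelled. These moves and their inverses bring any connected surface to normal form \cite{Massey}. For both algebras $\sum_e e^2=2-\kappa$ and $\sum_{e,f}ef\bar e\bar f=4$. The normal forms thus give $\kappa$ for the sphere, $\kappa^{1-2g}4^g$ for genus $g\ge1$, and $\kappa^{1-h}(2-\kappa)^h$ for $h$ crosscaps. This is $2\cdot{\bf 1}_{\rm orientable}$ for $\kappa=2$, and $(-2)^\chi$ for $\kappa=4$. \qed

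\noindent{\bf Proof of Theorem \ref{th:class}, sufficiency:} Sums and products of the weights of Lemma~\ref{lem:surf} are again amplitudes of real rules. In case (i) take $w=2\cdot{\bf 1}_{\rm orientable}$. In case (ii) take $w=2^\chi+(-2)^\chi$. In case (iii) let $X$ be the set of excluded Euler characteristics, which are odd and at most $1$, and take
\begin{equation}
w=\prod_{x\in X}\Bigl(2+2^{1-x}(-2)^\chi\Bigr)\,.
\end{equation}
The coefficients are positive integers, and the factor labelled $x$ vanishes if and only if $\chi=x$. An odd Euler characteristic determines the surface. In all three cases, therefore, $w(\Sigma)\ne0$ exactly when $\Sigma\in\cS$. The product of \eqref{eq:lift} with the rule of Lemma~\ref{lem:strand} selects $\cC(\cS,\cW)$. \qed

Direct sums also select the pseudo manifolds in the sense of \cite{Lost}, that is the gluings in which no simplex has two of its vertices identified. Let $\cH_q[B]$ have as basis the maps $B\to\{1,\dots,q\}$, and let $V_q$ sum over the injective colorings of $\sigma$. Its amplitude counts the $q$-colorings of the vertices of the gluing which are injective on each simplex. As $\|V_q\|^2\le q^{d+1}$, the sum $\bigoplus_q2^{-q}V_q$ is a real rule, and it selects this class.

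\medskip
{\it Can any other links be removed?} Not by a real rule. We must treat amplitudes which depend on the triangulation in an arbitrary way. To isolate one surface we use a join.

Fix a set $\Delta$ of $d-2$ vertices. Given a gluing of triangles $\Sigma$ without tadpoles, replace each triangle $t$ by two copies $(t\cup\Delta)_\pm$ of a $d$-simplex. Glue these two by the identity along the facets opposite to the vertices of $\Delta$. For each sign, glue the other facets as in $\Sigma$, by the identity on $\Delta$. Call the result $J(\Sigma)$. For $d=3$ it is the suspension of $\Sigma$.

\begin{lemma}\label{lem:join}
If $\Sigma$ is closed and connected, then $J(\Sigma)$ is connected, without tadpoles, and has trivial monodromies. Its links are two copies of $\Sigma$ and spheres.
\end{lemma}

\noindent{\bf Proof:} The first two claims are immediate. The monodromy of a pair contained in $t$ fixes $\Delta$, hence also the one remaining vertex of the cell. For a pair with one vertex in $t$, the strand crosses a gluing of $\Sigma$, changes sign, crosses the inverse gluing, and changes sign again. For a pair in $\Delta$ it crosses two identities. All these monodromies are trivial.

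The triples $t$ give one copy of $\Sigma$ for each sign. A triple with two vertices in $t$ gives two discs glued along their boundary, which is the circle around the third vertex of $t$. A triple with one vertex in $t$ gives the suspension of a circle of length two. A triple in $\Delta$ gives the double of a triangle. \qed

Write $Z(\Sigma)=A(J(\Sigma))$. If a rule, real or complex, selects $\cC(\cS,\cW)$, then for {\bf every} triangulation without tadpoles of a closed connected surface,
\begin{equation}\label{eq:Z}
Z(\Sigma)\ne0\iff\Sigma\in\cS\,.
\end{equation}
The construction $J$ also applies to surfaces with boundary, and commutes with gluing and doubling.

\noindent{\bf Proof of Theorem \ref{th:class}, necessity:} Assume that a real rule selects $\cC(\cS,\cW)$.

{\it Orientable surfaces.} Triangulate the sphere so that a sphere with $g+1$ holes is a subcomplex $F$. By \eqref{eq:Z} and \eqref{eq:double}, $Z(DF)>0$. Since $DF$ is orientable of genus $g$, the set $\cS$ contains all orientable surfaces. If it contains no others we are in case (i).

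{\it Even Euler characteristic.} Denote by $N_h$ the surface with $h$ crosscaps, so that $\chi(N_h)=2-h$. Suppose that some $N_h$ is in $\cS$. For any $j\ge1$, it can be triangulated so that a M\"obius band with $j-1$ holes is a subcomplex $F$. Again $Z(DF)>0$, and $DF=N_{2j}$. Thus $\cS$ contains all surfaces of even Euler characteristic.

{\it Odd Euler characteristic.} It remains to show that if $N_h\notin\cS$ for infinitely many odd $h$, then this holds for all odd $h$. Let $a\in\cH^{\otimes6}$ be the tensor of the piece $J(\text{triangle})$. Remove two disjoint triangles from a simplicial projective plane, and number the vertices of each hole. Applying $J$ gives a Hilbert--Schmidt operator $T$ on $\cH^{\otimes6}$. Exchanging the two holes gives its adjoint $T^*$.

For any word $M$ of length $h$ in $T$ and $T^*$, the number $\langle a,Ma\rangle$ is the value of $Z$ on a triangulation of $N_h$. For $z\in\mathbb C$ consider the compact self-adjoint operator $H_z=zT+\bar zT^*$, and its moments
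\begin{equation}
m_h(z)=\langle a,H_z^h\,a\rangle\,.
\end{equation}
By \eqref{eq:Z}, $m_h(z)=0$ whenever $N_h\notin\cS$. Let $P_\mu$ be the spectral projectors of $H_z$. For odd $h$,
\begin{equation}
m_h(z)=\sum_{\mu>0}c_\mu\mu^h\,,\quad c_\mu=\|P_\mu a\|^2-\|P_{-\mu}a\|^2\,.
\end{equation}
Here $\sum|c_\mu|<\infty$, and the eigenvalues accumulate only at zero. If some $c_\mu$ were nonzero, the largest such $\mu$ would dominate the sum, and $m_h(z)$ would be nonzero for all large odd $h$. This contradicts our hypothesis. Hence $m_h(z)=0$ for all odd $h$ and all $z$.

Now $m_h$ is a polynomial in $z$ and $\bar z$, in which the coefficient of $z^h$ is $\langle a,T^ha\rangle$. This coefficient vanishes, so $N_h\notin\cS$ for every odd $h$ by \eqref{eq:Z}. We are therefore in case (ii) or (iii). \qed

\medskip
{\it How small can the singular graphs be made?} One graph gives a bound valid for all real theories at once. Number the vertices of a simplex $0,\dots,d$. All gluing maps below are the identity, and a line has color $c$ if its facets are opposite to $c$.
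\begin{itemize}
\item $\cG_2$ is the double of a simplex. Call its simplices $u,v$.
\item $\cG_4$ is the double of $\cG_2$ cut along the line of color $2$. Call its simplices $u,v,u',v'$.
\item $\cG_8$ is the double of $\cG_4$ cut along two lines: $uv$ of color $0$ and $u'v'$ of color $1$.
\end{itemize}

\begin{theorem}\label{th:eight}
Let $d\ge3$. The graph $\cG_8$ has trivial monodromies and a torus link. Every real rule with $V\ne0$ has $A(\cG_8)>0$. If $\cH$ has finite dimension $n$, then
\begin{equation}\label{eq:bound}
A(\cG_8)\ge\bigl(A(\cG_2)/n\bigr)^4\,.
\end{equation}
Equality holds for the simplicial model of a real symmetric tensor, $\cH=(\mathbb R^N)^{\otimes d}$, for every $N$.
\end{theorem}

\noindent{\bf Proof:} The monodromies are trivial because the gluing maps are. The triples $\{0,1,2\}$ form one connected link with $8$ triangles and $12$ edges. It is orientable since the graph is bipartite. Its vertices are the strands with colors in $\{0,1,2\}$. In $\cG_4$ there are four such strands: two with colors $01$, one with colors $02$, and one with colors $12$. Each crosses the cut exactly once, and so yields a single strand of $\cG_8$. Hence $\chi=4-12+8=0$.

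We have $A(\cG_2)=\|V\|^2>0$, and two applications of \eqref{eq:double} give $A(\cG_8)>0$. In finite dimension, closing a cut line is a contraction with the identity matrix, whose norm is $\sqrt n$. By the Cauchy--Schwarz inequality,
\begin{equation}
A(\cG_2)^2\le n\,A(\cG_4)\,,\qquad A(\cG_4)^2\le n^2A(\cG_8)\,,
\end{equation}
which gives \eqref{eq:bound}.

The tensor model is the rule of Lemma~\ref{lem:strand} with $R=\mathbb R^N$ trivial. It has $n=N^d$ and $A(\cG_k)=N^{f_k}$, where $f_k$ is the number of strands. Each line carries $d$ strands, and no strand crosses either of our cuts twice. Thus $f_4=2f_2-d$ and $f_8=2f_4-2d=4(f_2-d)$. \qed

The usual scaling of a $1/N$ expansion makes $A(\cG_2)$ of order $n$. The amplitude of $\cG_8$ is then at least of order one. In this scaling, no real theory suppresses $\cG_8$ by more than the inverse of the dimension of $\cH$.

\medskip
{\it Do complex weights help?} They destroy \eqref{eq:double}, and one could hope to cancel the singular graphs by interference. Cyclic covers rule this out.

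\begin{theorem}\label{th:complex}
Let $d\ge3$, and consider a complex rule.

(a) Suppose that some graph without tadpoles has nonzero amplitude. Then for every $m\ge0$ there is a connected graph of nonzero amplitude, all of whose links have $\chi\le-m$. If $\dim\cH<\infty$, the initial graph may have tadpoles.

(b) Suppose that the rule is finite dimensional and selects $\cC(\cS,\cW)$. Then $\cS$ is obtained by deleting finitely many surfaces from one of three sets: the orientable surfaces, the surfaces of even Euler characteristic, or all surfaces.
\end{theorem}

\noindent{\bf Proof of (a):} Let $\cG$ have no tadpoles and $A(\cG)\neq0$. Choose a set $U$ of simplices and a set $E$ of lines, each with exactly one end in $U$. Take $k$ copies of $\cG$. Reattach every line of $E$ so that it runs from $U$ in copy $i$ to the complement of $U$ in copy $i+1$ modulo $k$. Call this cover $\cG^{(k)}$.

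Let $E'$ be the set of the other lines leaving $U$. The piece $U$ and its complement define Hilbert--Schmidt operators $P:\cH^{\otimes E'}\to\cH^{\otimes E}$ and $Q:\cH^{\otimes E}\to\cH^{\otimes E'}$. Hence $T=PQ$ is trace class, and
\begin{equation}\label{eq:cover}
A(\cG^{(k)})=\tr T^k\,.
\end{equation}
By Lidskii's theorem \cite{Simon}, $\tr T^k=\sum_i\mu_i^k$, where the nonzero eigenvalues $\mu_i$ are listed with algebraic multiplicity and are absolutely summable. There is at least one, since $\tr T\ne0$. The series
\begin{equation}
\sum_{k\ge1}z^k\tr T^k=\sum_i\frac{z\mu_i}{1-z\mu_i}
\end{equation}
thus has a pole, and is not a polynomial. It follows that $A(\cG^{(k)})\ne0$ for some $k\ge2$. In finite dimension \eqref{eq:cover} holds for any set $E$ of directed lines, including tadpoles, and the conclusion is the same.

We now increase the girth, that is the length of the shortest cycle of lines. List the lines of $\cG$ as $\ell_1,\dots,\ell_r$, and direct each of them. Apply the construction $r$ times. At step $j$, let $E$ be the set of all lifts of $\ell_j$, let $U$ be the set of all lifts of its initial simplex, and choose a degree $k_j\ge2$ which keeps the amplitude nonzero. This yields a cover $\cG'$ of $\cG$.

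A cycle of $\cG'$ projects to a closed walk in $\cG$ without backtracking. The algebraic number of times this walk crosses $\ell_j$ is divisible by $k_j$, for each $j$. It is therefore not a simple cycle, and is longer than the girth of $\cG$. So $\cG'$ has larger girth than $\cG$.

Iterating, and passing to a connected component, we obtain a graph of nonzero amplitude and girth at least $L=6(m+1)$. Its strands are closed walks without backtracking, so they have length at least $L$. In other words, all the vertices of its links have degree at least $L$. A link with $p$ vertices and $s$ triangles satisfies $3s\ge Lp$, and therefore
\begin{equation}
\chi=p-\frac s2\le p\Bigl(1-\frac L6\Bigr)\le-m\,.
\end{equation}
\qed

\noindent{\bf Proof of (b):} Define $a$ and $T$ as in the proof of Theorem~\ref{th:class}, starting from either a torus or a projective plane with two holes. The values $\langle a,T^ha\rangle$ of $Z$ on the surfaces with $h$ handles, or with $h$ crosscaps, form a linear recurrence sequence. By the Skolem--Mahler--Lech theorem \cite{Lech}, the zeros of a complex linear recurrence sequence are the union of a finite set and finitely many arithmetic progressions. By \eqref{eq:Z} there is thus a multiple $K$ of $4$ with the following property. Among the orientable surfaces, and separately among the non-orientable ones, membership in $\cS$ depends only on $\chi$ modulo $K$ once $-\chi$ is large.

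We claim that if a finite matrix $Y$ has $\tr Y\ne0$, then $\tr Y^k\ne0$ for infinitely many $k\equiv0$ and for infinitely many $k\equiv-1$ modulo $K$. Group the nonzero eigenvalues by their $K$-th power, and choose one eigenvalue $x$ in each group. Then
\begin{equation}
\tr Y^k=\sum_x x^k c_x(k)\,,\qquad c_x(k)=\sum_\zeta\zeta^k\,,
\end{equation}
where $x\zeta$ runs over the group of $x$ with multiplicity, and $\zeta^K=1$. The numbers $x^K$ are distinct. If $\tr Y^k$ vanishes for all large $k\equiv r$, a Vandermonde determinant therefore gives $c_x(r)=0$ for all $x$. This is impossible for $r=0$, as $c_x(0)>0$. It is impossible for $r=-1$, as $c_x(-1)=\overline{c_x(1)}$ and $\sum_x x\,c_x(1)\ne0$. The claim follows.

Now take $\Sigma\in\cS$, of Euler characteristic $\chi$, and any $j\ge2$. Choose a simplicial triangulation with $j$ disjoint edges. Slit $\Sigma$ along them and join $k$ copies cyclically. The result $\Sigma_k$ is a cover of $\Sigma$, totally branched over the $2j$ endpoints. It is connected, and
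\begin{equation}
\chi(\Sigma_k)=k(\chi-2j)+2j\,.
\end{equation}
It is orientable if and only if $\Sigma$ is, since an orientation reversing loop can be pushed off the slits. Moreover $Z(\Sigma_k)=\tr Y^k$, where $Y$ is the matrix of the slit surface and $\tr Y=Z(\Sigma)\ne0$.

By the claim, $\cS$ contains surfaces with the same orientability as $\Sigma$, and arbitrarily negative Euler characteristic, in each of the two residue classes $2j$ and $4j-\chi$ modulo $K$. We let $j$ vary.
\begin{itemize}
\item Taking for $\Sigma$ the sphere, we reach every even residue with orientable surfaces.
\item If some $\Sigma\in\cS$ is non-orientable, we reach every even residue with non-orientable surfaces.
\item If some $\Sigma\in\cS$ has odd $\chi$, we reach every residue congruent to $-\chi$ modulo $4$. Starting again from one of these surfaces, we reach the other odd residues.
\end{itemize}
By the choice of $K$, all but finitely many surfaces of each class so reached belong to $\cS$. \qed

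\medskip
Two limits of these results should be stated. We do not know whether the finite set in Theorem~\ref{th:complex}(b) can contain a surface of even Euler characteristic; for real rules Theorem~\ref{th:class} excludes it. Also, we have not treated fermionic fields, interactions built from several simplices, or conditions on links of dimension three and higher. The last restriction is empty for $d=3$, where every singular point is a vertex or the midpoint of a folded edge \cite{DPP}.

The two defects of a three dimensional GFT thus behave in opposite ways. The foldings debated in \cite{Comment,Reply} can be weighted or cancelled exactly by a finite index. The singular vertices cannot all be cancelled, and for real theories Theorem~\ref{th:class} lists every selection of their links that Feynman rules allow.

\end{document}
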